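\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cor}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[$tt^{*}$-geometry on the big phase space by pull-back]
{$tt^{*}$-geometry on the big phase space by pull-back}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract:} David and Strachan proved that a solution of the
$tt^{*}$-equations on the small phase space has a natural lift which solves
the $tt^{*}$-equations on the big phase space. We give a short proof of this
theorem.

In Liu's frame, the lifted metric and the lifted Higgs field are block
diagonal, and each block is the pull-back of the original object by one
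holomorphic map. The theorem then follows from the chain rule. The same
argument gives the converse, and it lifts Saito structures, real structures,
potentials and CV-structures.

\tableofcontents

\section{Introduction}

The genus-zero descendant invariants of a smooth projective variety are
encoded in a function on the big phase space $M^\infty$, a product of countably
many copies of the small phase space $M$. David and Strachan \cite{DS}
associated to a pseudo-Hermitian metric $h$ and a Higgs field $C$ on
$T^{1,0}M$ their natural lifts $\hat h$ and $\hat C$ on $T^{1,0}M^\infty$
(see Definition \ref{def-lift}). Their main theorem says that this
construction preserves the $tt^{*}$-equations of Cecotti and Vafa \cite{CV}.
We prove it in the following form.

\begin{thm}\label{main}
Let $h$ be a pseudo-Hermitian metric on $T^{1,0}M$, with Chern connection $D$,
and let $C$ be a Higgs field on $T^{1,0}M$. The natural lifts $\hat h$ and
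$\hat C$ are a pseudo-Hermitian metric and a Higgs field on $T^{1,0}M^\infty$,
and they restrict to $h$ and $C$ on $T^{1,0}M$. They satisfy the
$tt^{*}$-equations on $M^\infty$ if and only if
\[
\partial^{D}C=0\,,\qquad\qquad {}^{D}\!R+[C,C^{\dagger}]=0
\]
hold on $M$.
\end{thm}

\noindent
The theorem of \cite{DS} is the ``if'' part. Here $C$ may be any Higgs field,
not only the Frobenius multiplication. The other lifting theorems of \cite{DS}
are obtained in the same way (Theorem \ref{others}).

\subsection{Background}

The natural lifts are built from two objects. One is the holomorphic map
$u:M^\infty\to M$ of Dijkgraaf and Witten \cite{DW}. The other is the frame
$\{T^{n}(\gamma_\alpha)\}$ of $T^{1,0}M^\infty$, due to Liu \cite{Liu1,Liu2}.
The proof in \cite[Sections 4--6]{DS}, which is the only earlier proof known to
us, computes the Chern connection of $\hat h$, its curvature and the covariant
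derivatives of $\hat C$ on the fields of this frame, treating primary and
descendant directions separately. It needs the Lie brackets of the frame, the
derivatives of certain three-point functions, and the closedness of $\hat C$
with respect to an auxiliary flat connection.

We use the frame only to trivialise the bundle, and treat the Higgs field as a
matrix of $1$-forms. The definitions of \cite{DS} then say that
\begin{equation}\label{idea}
(T^{1,0}M^\infty,\hat h,\hat C)\;\cong\;\bigoplus_{n\geq0}u^{*}(T^{1,0}M,h,C)\,,
\end{equation}
and none of the above computations is required.

The ingredients of this argument are known, and our contribution is only to
notice (\ref{idea}) and to apply it. The stability of harmonic bundles under
direct sums and holomorphic pull-back is standard in the theory of Simpson
\cite{Simpson}; we include its proof. It is already observed in \cite{DS} that
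functions are lifted by composition with $u$, that such lifts are annihilated
by the image of $T$, and that the formulae for $\hat C$ and for the Chern
connection of $\hat h$ have the same shape. Getzler \cite{Getzler} regards
$M^\infty$ as a jet space fibred over $M$ by $u$, and pulls back the Dubrovin
connection along this fibration. Coates and Iritani \cite{CI} model the big
phase space by the total space of a bundle over $M$, identify its tangent sheaf
with a pull-back by a Kodaira--Spencer map, and use $tt^{*}$-geometry to define
a polarization on it.

\subsection{Structure of the paper}

Section \ref{prelim} contains the notation and the definitions. In Section
\ref{lifts} we recall the natural lifts and express them as pull-backs (Lemmas
\ref{rules} and \ref{matrices}). Theorem \ref{main} is proved in Section
\ref{harmonic} and the remaining structures are treated in Section
\ref{saito}. Section \ref{discussion} comments on the hypotheses. No result of
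\cite{DS} is used.

\section{Preliminary material}\label{prelim}

Repeated Greek indices are summed from $1$ to $N=\dim M$. They are raised with
the Poincar\'e pairing $\eta$, whose components $\eta_{\alpha\beta}$ are
constant.

\subsection{The big phase space}

The coordinates on $M^\infty$ are $t^\alpha_n$ ($n\geq0$), and $M$ is the
subspace where $t^\alpha_n=0$ for all $n\geq1$. We write
$\tau_{n,\alpha}=\partial/\partial t^\alpha_n$ and
$\gamma_\alpha=\tau_{0,\alpha}$, with $\gamma_1$ the unit. As in \cite{DS},
a tensor on $M^\infty$ is specified by its values on a frame. Accordingly, our
vector fields are finite combinations of the $\tau_{n,\alpha}$ and their
conjugates, with functions as coefficients. Smoothness and holomorphy are
needed only on the slices where finitely many coordinates vary, so all the
calculus below takes place in finite dimensions.

Let $\mathcal F_0$ be the genus-zero descendant potential, a holomorphic
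function (see Section \ref{discussion} for the formal case). The correlator
$\cor{\cW_1\cdots\cW_k}$ is the symmetric tensor whose value on coordinate
fields is the corresponding $k$-th partial derivative of $\mathcal F_0$. We use
two of the axioms satisfied by $\mathcal F_0$ \cite{Witten}: the String
Equation restricted to $M$,
\begin{equation}\label{string}
\cor{\gamma_1}\big|_{M}=\tfrac12\,\eta_{\alpha\beta}\,t_0^\alpha t_0^\beta\,,
\end{equation}
and the Topological Recursion Relation
\begin{equation}\label{trr}
\cor{\tau_{n+1,\alpha}\,\cW_1\cW_2}
=\cor{\tau_{n,\alpha}\,\gamma^\mu}\,\cor{\gamma_\mu\,\cW_1\cW_2}\,.
\end{equation}

Liu's operator $T$ is the endomorphism of $T^{1,0}M^\infty$ given by
\[
T(\tau_{n,\alpha})=\tau_{n+1,\alpha}-\cor{\tau_{n,\alpha}\,\gamma^\mu}\,\gamma_\mu\,.
\]
(This is the original definition; \cite{DS} uses the equivalent expression in
terms of the string vector field, also found in \cite[Section 1]{Liu1}.) By
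induction on $n$, the field
\[
e_{n,\alpha}:=T^{n}(\gamma_\alpha)
\]
equals $\tau_{n,\alpha}$ plus a combination of the $\tau_{m,\beta}$, $m<n$,
with holomorphic coefficients. Hence $\{e_{n,\alpha}\}$ is a holomorphic frame
of $T^{1,0}M^\infty$.

The Dijkgraaf--Witten map is the holomorphic map
\[
u:M^\infty\to M\,,\qquad u^\sigma=\cor{\gamma_1\gamma^\sigma}\,.
\]
Differentiating (\ref{string}) gives $u|_M=\mathrm{id}$. If the structures to be
lifted are defined only on an open subset of the small phase space, then $M$
denotes this subset and $M^\infty$ its preimage under $u$.

\subsection{$tt^{*}$-geometry and Saito structures}

A Higgs field on a holomorphic bundle is a holomorphic endomorphism-valued
$(1,0)$-form $C$ with $C\wedge C=0$. Fix a holomorphic frame, and write
sections as columns, $C$ as a matrix of $1$-forms, and a pseudo-Hermitian
metric as $h(x,y)=\bar y^{t}Hx$, with $H$ Hermitian and invertible.

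The Chern connection is $D=d+\theta$, where $\theta$ is the unique matrix of
$(1,0)$-forms with $dH=H\theta+\bar\theta^{t}H$. The adjoint $C^\dagger$ is
determined by $h(C_Zx,y)=h(x,C^\dagger_{\bar Z}y)$. Therefore
\begin{equation}\label{theta}
\theta=H^{-1}\partial H\,,\qquad\qquad C^\dagger=H^{-1}\bar C^{t}H\,.
\end{equation}
As $\partial\theta=-\theta\wedge\theta$, the curvature of $D$ is
$\bar\partial\theta$. The left-hand sides of the $tt^{*}$-equations are thus
the matrices of $2$-forms
\begin{equation}\label{tt}
\begin{aligned}
\partial^{D}C&=\partial C+\theta\wedge C+C\wedge\theta\,,\\
{}^{D}\!R+[C,C^\dagger]&=\bar\partial\theta+C\wedge C^\dagger+C^\dagger\wedge C\,.
\end{aligned}
\end{equation}
The pair $(h,C)$ is called harmonic when both vanish. These formulae also hold
in infinite rank when $H$ and $C$ are block diagonal with finite blocks, since
every matrix product is then a finite sum.

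The following notions \cite{Hertling,Sabbah} are needed only in Section
\ref{saito}. We state them with the signs of \cite{DS}. The letter $g$ denotes
a holomorphic non-degenerate symmetric form, and ${}^{*}$ the $g$-adjoint.

\begin{defn}\label{structures}
1) A \underline{Saito structure} of weight $w$ consists of $g$, a Higgs field
$C$, a flat holomorphic connection $\nabla$ and holomorphic endomorphisms
$R_0$, $R_\infty$, with
\begin{gather*}
\nabla g=0,\quad d^\nabla C=0,\quad C^{*}=C,\quad
\nabla R_0+C=[C,R_\infty],\quad [R_0,C]=0,\\
R_0^{*}=R_0,\quad \nabla R_\infty=0,\quad R_\infty^{*}+R_\infty=-w\,\mathrm{Id}.
\end{gather*}

2) A \underline{real structure} for $g$ is an anti-linear involution $k$ such
that $h=g(\cdot,k\cdot)$ is pseudo-Hermitian and $Dg=0$. A Saito structure with
such a $k$ is a \underline{real Saito structure}. It is harmonic if $(h,C)$ is.

3) A \underline{potential} for a harmonic real Saito structure is a smooth
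endomorphism $A=A^{*}$ such that $D^{1,0}A=C$, $D^{1,0}=\nabla-[A^\dagger,C]$,
and $R_\infty+[A^\dagger,R_0]$ is $h$-self adjoint.

4) A \underline{$DChk$-structure} consists of $g$, a real structure $k$ for $g$
and a Higgs field $C$, with $(h,C)$ harmonic. A \underline{CV-structure} has in
addition a holomorphic endomorphism $\mathcal U$ and a smooth endomorphism
$\mathcal Q=\mathcal Q^\dagger=-\mathcal Q^{*}$, with
\[
[C,\mathcal U]=0,\qquad D^{1,0}\mathcal U+[C,\mathcal Q]=C,\qquad
D^{1,0}\mathcal Q=[C,k\,\mathcal U k].
\]
\end{defn}

\section{Natural lifts as pull-backs}\label{lifts}

\subsection{Lifts of matrices of forms}

For an $N\times N$ matrix $\Theta$ of differential forms on $M$, define the
block diagonal matrix of forms on $M^\infty$
\[
\cL\Theta:=\mathrm{diag}\,(u^{*}\Theta,\,u^{*}\Theta,\,u^{*}\Theta,\,\dots)\,.
\]

\begin{lem}\label{rules}
The map $\cL$ is linear and injective. It preserves the identity matrix and the
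bidegree, and it commutes with (wedge) products, inverses, transposition,
complex conjugation, $\partial$ and $\bar\partial$.
\end{lem}

\begin{proof}
Each operation acts block by block, so it is enough to consider $u^{*}$.
Pull-back commutes with sums, wedge products, conjugation and $d$, hence also
with the matrix operations. Since $u$ is holomorphic, $u^{*}$ preserves the
bidegree, and so it commutes with the two components $\partial$,
$\bar\partial$ of $d$. Finally, $u|_M=\mathrm{id}$ gives
$(u^{*}\Theta)|_M=\Theta$, which proves injectivity.
\end{proof}

\subsection{The lifted metric and Higgs field}

\begin{defn}[{\cite[Sections 3--5]{DS}}]\label{def-lift}
i) The natural lift of a bilinear or sesquilinear form $b$ on $T^{1,0}M$, and
that of a linear or anti-linear endomorphism $B$ with
$B\gamma_\alpha=B^\beta_\alpha\gamma_\beta$, are given by
\[
\hat b(e_{n,\alpha},e_{m,\beta})=\delta_{nm}\,b(\gamma_\alpha,\gamma_\beta)\circ u\,,
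\qquad
\hat B(e_{n,\alpha})=(B^\beta_\alpha\circ u)\,e_{n,\beta}\,.
\]

ii) Let $C$ be a Higgs field, with
$C_{\gamma_\sigma}\gamma_\beta=c^\mu_{\sigma\beta}\gamma_\mu$, and set
$M^\sigma_\alpha=\cor{\gamma_1\gamma^\sigma\gamma_\alpha}$. The natural lift of
$C$ is given by
\[
\hat C_{\gamma_\alpha}(e_{n,\beta})
=M^\sigma_\alpha\,(c^\mu_{\sigma\beta}\circ u)\,e_{n,\mu}\,,
\qquad
\hat C_{e_{m,\alpha}}=0\quad(m\geq1)\,.
\]
\end{defn}

\begin{lem}\label{matrices}
If an object of Definition \ref{def-lift} has matrix $\Theta$ in the frame
$\{\gamma_\alpha\}$, then its natural lift has matrix $\cL\Theta$ in the frame
$\{e_{n,\alpha}\}$.
\end{lem}

\begin{proof}
In case i) this is the definition. In case ii) the entries of the matrix of $C$
are $c^\mu_{\sigma\beta}\,dt_0^\sigma$, and their pull-backs are
$(c^\mu_{\sigma\beta}\circ u)\,du^\sigma$. Now
$du^\sigma(\cW)=\cor{\cW\,\gamma_1\gamma^\sigma}$. Hence
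$du^\sigma(\gamma_\alpha)=M^\sigma_\alpha$, while (\ref{trr}) gives
\[
du^\sigma\bigl(T(\tau_{n,\alpha})\bigr)
=\cor{\tau_{n+1,\alpha}\,\gamma_1\gamma^\sigma}
-\cor{\tau_{n,\alpha}\,\gamma^\mu}\,\cor{\gamma_\mu\,\gamma_1\gamma^\sigma}=0\,.
\]
So $du^\sigma$ vanishes on the image of $T$, which contains $e_{m,\alpha}$ for
$m\geq1$. Thus $\cL C$ takes on the frame exactly the values prescribed in ii).
\end{proof}

\section{The lifted $tt^{*}$-structures}

\subsection{Lifted harmonic Higgs bundles}\label{harmonic}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{matrices}, the matrices of $\hat h$ and $\hat C$ in the
holomorphic frame $\{e_{n,\alpha}\}$ are $\cL H$ and $\cL C$. By Lemma
\ref{rules}, $\cL H$ is Hermitian and invertible, and $\cL C$ is a holomorphic
matrix of $(1,0)$-forms with $\cL C\wedge\cL C=0$. So $\hat h$ is a
pseudo-Hermitian metric and $\hat C$ is a Higgs field. They restrict to $h$ and
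$C$ because $e_{0,\alpha}=\gamma_\alpha$ and $u|_M=\mathrm{id}$.

Applying $\cL$ to (\ref{theta}) shows that the Chern connection of $\hat h$ is
$\hat D=d+\cL\theta$ and that $\hat C^\dagger=\cL(C^\dagger)$. Applying $\cL$
to (\ref{tt}) then gives
\[
\partial^{\hat D}\hat C=\cL\bigl(\partial^{D}C\bigr)\,,\qquad
{}^{\hat D}\!R+[\hat C,\hat C^\dagger]=\cL\bigl({}^{D}\!R+[C,C^\dagger]\bigr)\,.
\]
Since $\cL$ is linear and injective, each $tt^{*}$-equation holds on $M^\infty$
if and only if it holds on $M$.
\end{proof}

\subsection{Lifted Saito structures and CV-structures}\label{saito}

Let $\nabla$ be the Levi-Civita connection of $\eta$, for which the
$\gamma_\alpha$ are parallel. Following \cite{DS}, its lift $\hat\nabla$ is the
flat connection for which the $e_{n,\alpha}$ are parallel.

\begin{thm}\label{others}
Suppose that $T^{1,0}M$ carries one of the structures of Definition
\ref{structures}, the flat connection (when there is one) being $\nabla$. Then
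the lifted data form a structure of the same kind on $T^{1,0}M^\infty$.
\end{thm}

\begin{proof}
We use the frame $\{\gamma_\alpha\}$ on $M$ and the frame $\{e_{n,\alpha}\}$ on
$M^\infty$. In both, the flat connection has zero connection matrix. Write
$g(x,y)=y^{t}Gx$ and $k(x)=K\bar x$. For an endomorphism $B$ we have, on either
space,
\begin{align*}
B^{*}&=G^{-1}B^{t}G, & B^\dagger&=H^{-1}\bar B^{t}H, & kBk&=K\bar B\bar K,\\
\nabla B&=\partial B, & D^{1,0}B&=\partial B+[\theta,B], & d^\nabla C&=\partial C,\\
\nabla g&=\partial G, & Dg&=dG-\theta^{t}G-G\theta, & C^{*}&=G^{-1}C^{t}G.
\end{align*}
The conditions $k^2=\mathrm{Id}$, $h=g(\cdot,k\cdot)$ and
$D^{1,0}=\nabla-[A^\dagger,C]$ read $K\bar K=I$, $H=K^{t}G$ and
$\theta=-[A^\dagger,C]$. Holomorphy is the vanishing of $\bar\partial$, and
non-degeneracy is invertibility. In view also of (\ref{theta}) and (\ref{tt}),
every condition in Definition \ref{structures} is therefore a matrix identity
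involving only the operations of Lemma \ref{rules}. Applying $\cL$ to it, we
obtain by Lemma \ref{matrices} the same condition for the lifted data.
\end{proof}

\section{Discussion}\label{discussion}

Convergence of $\mathcal F_0$ in the descendant variables is not essential.
Suppose that it is a formal power series in the $t^\alpha_n$, $n\geq1$, with
coefficients holomorphic on $M$. Take as functions on $M^\infty$ the formal
series in these variables and their conjugates, with coefficients in
$C^\infty(M)$. Since $u^\sigma-t_0^\sigma$ vanishes on $M$, the Taylor expansion
of $f\in C^\infty(M)$ at $t_0$ defines $f\circ u$ as such a series. This
substitution is a ring homomorphism which commutes with conjugation and obeys
the chain rule. Hence Lemma \ref{rules} remains valid, and the other proofs are
unchanged.

The argument also shows where the axioms of the theory enter. The Topological
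Recursion Relation serves only to recognise $\cL C$ as the Higgs field of
\cite{DS}. The String Equation serves only for the restriction to $M$ and for
the converse. The $tt^{*}$-equations for $(\cL H,\cL C)$ need nothing beyond
the holomorphy of $u$ and of the frame.

Finally, the blocks need not be equal. Any sequence $(H_n,C_n)$ of solutions on
$M$ gives the solution
$\bigl(\mathrm{diag}(u^{*}H_n),\mathrm{diag}(u^{*}C_n)\bigr)$ on $M^\infty$,
and the natural lifts correspond to the constant sequences. The question raised
in \cite{DS}, of the integrability of the full $tt^{*}$-system on $M^\infty$,
is not addressed here.

\end{document}
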